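\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Truthful Assignment with Private Compatibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the assignment of jobs to machines when values are public, each job privately knows which machines it can use, and payments are ruled out. Dughmi and Ghosh (2010) placed the best approximation ratio of a truthful randomized mechanism between $1.094$ and $2$. We show that it lies between $9/8$ and $5/4$. The upper bound comes from raising all values to the power $5/3$, scaling each job by an independent uniform multiplier, and selecting a maximum-weight matching. This mechanism is Pareto efficient ex post, and it is truthful for risk-averse as well as risk-neutral agents.
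\end{abstract}

\noindent\emph{Keywords}: Mechanism Design without Money, Weighted Matching, Private Graph Model, Truthfulness, Approximation.

\section{Introduction}

We consider a planner who assigns agents to positions and knows what each assignment would be worth, but must ask the agents which assignments are possible. An employer may know how productive a worker would be at each site, for instance, without knowing the sites to which she can commute.\footnote{We follow the literature and call the agents jobs and the positions machines. A machine that can serve several jobs is represented by identical copies.} A planner who simply maximizes total value invites concealment. An agent who admits to a modest alternative will be sent there, so that her best option can go to someone else.

\citet{DG} introduced this problem. They showed that $2$ is the best approximation ratio of a deterministic truthful mechanism, and that no randomized one does better than $(4\sqrt2+2)/7\approx1.094$. How much randomization can achieve was left open. The best guarantee that we can extract from later work is $e/(e-1)\approx1.582$. We give a truthful mechanism with ratio $5/4$, and we raise the lower bound to $9/8$. We do not determine the exact ratio. Our results confine the share of the optimal value that can be guaranteed to the range from $80\%$ to $88.9\%$, in place of the range from $63.2\%$ to $91.4\%$.

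The mechanism solves a single assignment problem, after distorting the values in two ways. The first is an independent uniform multiplier for each job, which makes concealment unprofitable and by itself yields the ratio $4/3$. The second is a convex transformation of the values, which reduces the harm done by the multipliers. This second distortion preserves incentives because revealing an edge improves a job's lottery in the sense of second-order stochastic dominance.

\section{Related Literature}

Approximate mechanism design without money was proposed as an agenda by \citet{PT}. Within the private graph model of \citet{DG}, \citet{CGL} obtain a constant ratio for the generalized assignment problem, and \citet{CKST} study mechanisms that receive predictions. \citet{CKKM} let each agent own an arbitrary set of edges and obtain the ratio $6.018$ for all 2-exchange systems. The lower bound that they record for the weighted problem is still that of \citet{DG}.

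Random multipliers for the vertices on one side of a graph appear in the online matching algorithm of \citet{AGKM}. \citet{TWZ} run the greedy algorithm on edge weights perturbed in this way and obtain a $1-1/e$ fraction of the optimum. Their setting has no incentives, but a common multiplier does not change how a job ranks its own edges, so their algorithm is truthful in our model. This is the source of the ratio $e/(e-1)$ quoted above. We combine multipliers with exact maximization, which is not truthful for a fixed draw and becomes truthful only on average.

Our incentive argument rests on the envelope formula of \citet{Myerson}. Random rescaling of bids is used by \citet{BKS} to compute payments implicitly, and \citet{CGG} obtain truthfulness without money by tying an agent's payoff to her marginal contribution. The dominance order that we use is the increasing version of that of \citet{RS}.

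The welfare analysis divides the value of each match between a job and a machine, as in the randomized primal--dual method of \citet{DJK}. It uses two classical facts about the assignment problem, due to \citet{Shapley} and \citet{Leonard}. Bounding a sum of externalities by the optimal value, as we do for Proposition~\ref{prop:multi}, is an idea from \citet{BLNP}.

\section{Model}

A \textbf{market} consists of a finite set of jobs $I$, a finite set of machines $J$, and a publicly known weight $w_{ij}>0$ for each $i\in I$ and $j\in J$. Being unassigned is denoted by $\emptyset$, and $w_{i\emptyset}=0$. Each job $i$ privately knows the set $E_i\subseteq J$ of machines with which it is compatible, and reports some set $R_i\subseteq J$. The pairs $ij$ with $j\in R_i$ are the reported \textbf{edges}.

A \textbf{matching} is a function $\mu$ with $\mu(i)\in R_i\cup\{\emptyset\}$ for each $i$ that assigns no machine twice. The \textbf{payoff} of $i$ is $w_{i\mu(i)}$ if $\mu(i)\in E_i$, and zero otherwise. The \textbf{welfare} of $\mu$ is the sum of the payoffs, and $\OPT$ is the largest welfare of a matching when all reports are true. A matching is \textbf{efficient} if no other matching gives every job at least the same payoff and some job a larger one.

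A \textbf{mechanism} maps each market and profile of reports to a lottery over matchings. It is \textbf{truthful} if, whatever the other jobs report, $R_i=E_i$ maximizes the expected payoff of $i$. It is \textbf{truthful under risk aversion} if $R_i=E_i$ maximizes the expectation of every nondecreasing concave function of that payoff. The second property implies the first. The \textbf{ratio} of a mechanism is the smallest $\alpha$ such that its expected welfare under true reports is always at least $\OPT/\alpha$.

Two natural mechanisms are to maximize total weight, and to add edges greedily in decreasing order of weight. The following observation, known from \citet{DG}, shows what goes wrong with each.

\begin{prop}\label{prop:standard}
Maximizing total weight is not truthful, and the greedy mechanism has ratio at least $2$.
\end{prop}

\begin{proof}
Let $E_1=\{a,b\}$ and $E_2=\{a\}$, with $w_{1a}=1+\varepsilon$ and $w_{1b}=w_{2a}=1$, where $0<\varepsilon<1$. The optimal matching gives $b$ to job $1$, which would obtain $a$ by reporting $\{a\}$. The greedy mechanism has welfare $1+\varepsilon$, while $\OPT=2$.
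\end{proof}

\subsection{A Class of Truthful and Efficient Mechanisms}

Given an exponent $\gamma\ge1$ and the reports, proceed as follows.

\textbf{Step 1.} For each job $i$, draw a \textbf{multiplier} $\lambda_i$ uniformly from $[0,1]$, independently across jobs.

\textbf{Step 2.} Give each reported edge $ij$ the \textbf{score} $\varphi_{ij}=\lambda_i\,w_{ij}^{\gamma}$, and let $\varphi_{i\emptyset}=0$.

\textbf{Step 3.} Select a matching of maximum total score, breaking ties by a fixed order.

We call this the \emph{Random Power Matching} mechanism with exponent $\gamma$, written $RPM(\gamma)$. Step 3 is an ordinary assignment problem with real weights.

\begin{thm}\label{thm:truthful}
For every $\gamma\ge1$, $RPM(\gamma)$ is truthful under risk aversion. Under true reports, its outcome is efficient with probability one.
\end{thm}

The case $\gamma=1$ conveys the idea. Fix the other multipliers and view the maximum score as a function of $\lambda_i$. Its slope is the weight that $i$ receives. The expected payoff of $i$ is therefore the maximum score at $\lambda_i=1$ minus the maximum score at $\lambda_i=0$. Hiding an edge cannot raise the first term and does not affect the second.

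\section{Welfare Analysis}

A small exponent lets the multipliers overturn large differences in weight. A large exponent brings the mechanism close to the greedy one. Our main result uses an intermediate value.

\begin{thm}\label{thm:ratio}
The following guarantees hold.
\begin{itemize}
\item[(i)] $RPM(5/3)$ has ratio at most $5/4$.
\item[(ii)] $RPM(1)$ has ratio exactly $4/3$.
\end{itemize}
\end{thm}

In the proof, each machine gets a price that measures its contribution to the maximum score. For accounting purposes, a job is charged for the machine it receives and credited for the machine it would receive in an optimal matching. Credits never exceed charges in total, so it is enough to show that every job ends with four fifths of its optimal weight on average.

We next ask how much room is left for other mechanisms. The bound below does not restrict running time, and it applies even if jobs can only hide edges.

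\begin{thm}\label{thm:lower}
No truthful mechanism has ratio below $9/8$, even when all true edges have weight $1$ or $2$.
\end{thm}

\begin{proof}
Take an even number $N$ of jobs. There are $N/2$ shared machines, each compatible with every job at weight $2$. Each job $i$ also has a private machine of weight $1$, with which it is compatible with probability $1/2$, independently across jobs. If $K$ jobs are compatible with their private machines, then $\OPT=N+\min\{K,N/2\}$. Since $K$ has mean $N/2$, is symmetric about it, and has standard deviation $\sqrt N/2$,
\[
\E[\OPT]\ge \tfrac32N-\tfrac14\sqrt N .
\]

Fix a truthful mechanism. Let $a_i$ be the expected payoff of $i$, and $x_i$ its probability of receiving a shared machine, conditional on its private edge being absent. Define $b_i$ and $y_i$ likewise, conditional on that edge being present. Then $a_i=2x_i$ and $b_i\le1+y_i$. The job can hide its private edge, and the other jobs' edges are independent of it, so $b_i\ge a_i$. Its unconditional expected payoff is therefore
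\[
\tfrac12a_i+\tfrac12b_i\le\tfrac13a_i+\tfrac23b_i\le\tfrac23(1+x_i+y_i).
\]
The supply of shared machines gives $\sum_i(x_i+y_i)/2\le N/2$. Expected welfare is thus at most $4N/3$. Letting $N$ grow proves the claim.
\end{proof}

Finally, suppose that the jobs are partitioned among \textbf{owners}. An owner may hide any edges of its jobs, and its payoff is the total weight that those jobs receive. This is a special case of the setting of \citet{CKKM}. We extend $RPM(1)$ by drawing one multiplier per owner and applying it to all of that owner's jobs.

\begin{prop}\label{prop:multi}
Under this extension of $RPM(1)$, no owner can raise its expected payoff by hiding edges, and the ratio is $4/3$.
\end{prop}

\newpage

\begin{thebibliography}{99}

\bibitem[Aggarwal et~al.(2011)]{AGKM}
Aggarwal, G., G. Goel, C. Karande, and A. Mehta (2011). Online vertex-weighted bipartite matching and single-bid budgeted allocations. \emph{Proceedings of SODA}.

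\bibitem[Babaioff et~al.(2015)]{BKS}
Babaioff, M., R. Kleinberg, and A. Slivkins (2015). Truthful mechanisms with implicit payment computation. \emph{Journal of the ACM} 62(2).

\bibitem[Babaioff et~al.(2014)]{BLNP}
Babaioff, M., B. Lucier, N. Nisan, and R. Paes Leme (2014). On the efficiency of the Walrasian mechanism. \emph{Proceedings of EC}.

\bibitem[Cembrano et~al.(2026)]{CKKM}
Cembrano, J., M. Klimm, M. Knaack, and A. Merino (2026). Strategyproof mechanisms without money for 2-exchange systems. arXiv:2612.01278.

\bibitem[Chen et~al.(2014)]{CGL}
Chen, N., N. Gravin, and P. Lu (2014). Truthful generalized assignments via stable matching. \emph{Mathematics of Operations Research} 39(3).

\bibitem[Cole et~al.(2013)]{CGG}
Cole, R., V. Gkatzelis, and G. Goel (2013). Mechanism design for fair division: Allocating divisible items without payments. \emph{Proceedings of EC}.

\bibitem[Colini-Baldeschi et~al.(2024)]{CKST}
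Colini-Baldeschi, R., S. Klumper, G. Sch\"afer, and A. Tsikiridis (2024). To trust or not to trust: Assignment mechanisms with predictions in the private graph model. \emph{Proceedings of EC}.

\bibitem[Devanur et~al.(2013)]{DJK}
Devanur, N. R., K. Jain, and R. Kleinberg (2013). Randomized primal-dual analysis of RANKING for online bipartite matching. \emph{Proceedings of SODA}.

\bibitem[Dughmi and Ghosh(2010)]{DG}
Dughmi, S. and A. Ghosh (2010). Truthful assignment without money. \emph{Proceedings of EC}.

\bibitem[Leonard(1983)]{Leonard}
Leonard, H. B. (1983). Elicitation of honest preferences for the assignment of individuals to positions. \emph{Journal of Political Economy} 91(3).

\bibitem[Myerson(1981)]{Myerson}
Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6(1).

\bibitem[Procaccia and Tennenholtz(2009)]{PT}
Procaccia, A. D. and M. Tennenholtz (2009). Approximate mechanism design without money. \emph{Proceedings of EC}.

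\bibitem[Rothschild and Stiglitz(1970)]{RS}
Rothschild, M. and J. E. Stiglitz (1970). Increasing risk: I. A definition. \emph{Journal of Economic Theory} 2(3).

\bibitem[Shapley(1962)]{Shapley}
Shapley, L. S. (1962). Complements and substitutes in the optimal assignment problem. \emph{Naval Research Logistics Quarterly} 9(1).

\bibitem[Tang et~al.(2020)]{TWZ}
Tang, Z. G., X. Wu, and Y. Zhang (2020). A simple $1-1/e$ approximation for oblivious bipartite matching. arXiv preprint.

\end{thebibliography}

\newpage

\section*{Appendix}

\subsection*{Proofs}

We write $z_+=\max\{z,0\}$. For a set $X$ of jobs and machines, $F(X)$ is the maximum score of a matching that uses no member of $X$, and $F$ is the maximum score with nothing removed.

We use the following theorem of \citet{Shapley}. For distinct $a,b\notin X$, the quantity
\begin{equation}\label{eq:shapley}
\bigl[F(X)-F(X\cup\{b\})\bigr]-\bigl[F(X\cup\{a\})-F(X\cup\{a,b\})\bigr]
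\end{equation}
is nonnegative if $a$ and $b$ are on opposite sides of the market, and nonpositive if they are on the same side.

\subsubsection*{Theorem \ref{thm:truthful}}

Fix a job $i$, together with the reports and multipliers of all other jobs. For each machine $j$ let
\[
\tau_j=F(\{i\})-F(\{i,j\})\ge0,
\]
and let $\tau_\emptyset=0$. These numbers depend neither on the report nor on the multiplier of $i$. For a report $R$ and a multiplier $\lambda$ of job $i$, define
\begin{equation}\label{eq:menu}
Y_R(\lambda)=\max_{j\in R\cup\{\emptyset\}}\bigl(\lambda w_{ij}^\gamma-\tau_j\bigr),
\end{equation}
and let $v_R(\lambda)$ be the weight of the assignment that $i$ receives.

\begin{lem}\label{lem:menu}
Job $i$ always receives a maximizer in \eqref{eq:menu}. Outside a finite set of multipliers, all maximizers have the same weight and $v_R$ is nondecreasing. Moreover,
\[
\int_0^t v_R(\lambda)^\gamma\,d\lambda=Y_R(t)\qquad\text{for all }t\in[0,1].
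\]
\end{lem}

\begin{proof}
The best matching that assigns $j$ to $i$ has score $F(\{i\})+\lambda w_{ij}^\gamma-\tau_j$, which proves the first statement. The function $Y_R$ is convex and piecewise linear, with $Y_R(0)=0$. Wherever it is differentiable, its slope equals $w_{ij}^\gamma$ for every maximizer $j$. The remaining statements follow.
\end{proof}

Let $R$ be any report and let $R'=R\cap E_i$. If the machine received under $R$ is compatible, it is also a maximizer for $R'$. If it is not, the payoff is zero. By Lemma~\ref{lem:menu}, the payoff from $R'$ is therefore at least the payoff from $R$ for all but finitely many $\lambda$. So we may assume $R\subseteq E_i$, and then $Y_R\le Y_{E_i}$ pointwise.

Since $v_R$ is nondecreasing, for every $\theta\ge0$ we have
\[
\int_0^1\min\{v_R(\lambda)^\gamma,\theta\}\,d\lambda=\min_{t\in[0,1]}\bigl(Y_R(t)+\theta(1-t)\bigr).
\]
The right side can only increase when $R$ is replaced by $E_i$.

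Now let $h$ be nondecreasing and concave. Because $\gamma\ge1$, the function $g(y)=h(y^{1/\gamma})$ is also nondecreasing and concave. On the finite set $\{0\}\cup\{w_{ij}^\gamma:j\in J\}$, it therefore agrees with $g(0)$ plus a nonnegative linear combination of functions $\min\{y,\theta\}$. It follows that
\[
\int_0^1h(v_R(\lambda))\,d\lambda\le\int_0^1h(v_{E_i}(\lambda))\,d\lambda .
\]
Averaging over the other multipliers proves truthfulness under risk aversion.

With probability one all multipliers are positive. A Pareto improvement would then raise the total score, so the outcome is efficient.

\subsubsection*{Theorem \ref{thm:ratio}}

All reports are true throughout. Let $\mu$ be the selected matching. Define the \textbf{price} of machine $j$ by $p_j=F-F(\{j\})\ge0$, and let $p_\emptyset=0$. The next lemma collects classical properties of these prices \citep{Shapley,Leonard}.

\begin{lem}\label{lem:prices}
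Machines left unassigned by $\mu$ have price zero. For every job $i$ and every $j\in E_i$:
\begin{itemize}
\item[(a)] $p_{\mu(i)}\le\varphi_{i\mu(i)}$;
\item[(b)] $\varphi_{i\mu(i)}-p_{\mu(i)}\ge\varphi_{ij}-p_j$;
\item[(c)] $p_j\ge F(\{i\})-F(\{i,j\})$.
\end{itemize}
\end{lem}

\begin{proof}
Removing a machine from $\mu$ loses only the score of the edge that covers it, if there is one. This gives the first statement and (a). Part (c) is \eqref{eq:shapley} with $X$ empty.

For (b), write $k=\mu(i)$ and assume $j\ne k$. Form a multigraph from $\mu$ without the edge of $i$, a maximum-score matching that avoids $j$, and the edge $ij$. It is bipartite and has maximum degree at most two, so it splits into two matchings. If $k$ is a machine, it has degree at most one, and so one of the two matchings avoids it. Whether or not $k=\emptyset$, we obtain
\[
(F-\varphi_{ik})+(F-p_j)+\varphi_{ij}\le F+(F-p_k),
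\]
which is (b).
\end{proof}

We now reduce the welfare guarantee to an inequality in one variable. Fix $\kappa\in(0,1]$, and for $c,\lambda\in[0,1]$ define
\begin{align*}
\Delta(c,\lambda)&=\sup_{u\ge1}\Bigl\{\kappa\Bigl[\bigl(c^\gamma+\lambda(u^\gamma-1)\bigr)^{1/\gamma}-c\Bigr]-(u-1)\Bigr\},\\
S(c)&=\int_0^1\Delta(c,\lambda)\,d\lambda,\qquad\qquad f(c)=c^\gamma(1-\kappa c).
\end{align*}
Taking $u=1$ shows that $\Delta\ge0$. The expression in braces is at most $\kappa u-(u-1)$, so $\Delta\le1$. We will also use the following fact, which is checked by differentiation:
\begin{equation}\label{eq:norm}
\text{for } d\ge0,\quad z\mapsto(z^\gamma+d)^{1/\gamma}-z\ \text{ is convex and nonincreasing on }[0,\infty).
\end{equation}
Suprema and integrals preserve both properties, so $S$ is convex and nonincreasing.

\begin{lem}\label{lem:reduction}
Let $0<\rho\le\kappa$, and suppose that $f(c)+S(c)\le1-\rho$ for all $c\in[0,1]$. Then the expected welfare of $RPM(\gamma)$ is at least $\rho\cdot\OPT$.
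\end{lem}

\begin{proof}
\textbf{Step 1: charges and credits.} Let $\mu^*$ be a fixed optimal matching. Put $q_j=p_j^{1/\gamma}$ and
\[
G_i=w_{i\mu(i)}-\kappa q_{\mu(i)}+\kappa q_{\mu^*(i)} .
\]
Every machine with a positive price is assigned by $\mu$, and $\mu^*$ assigns no machine twice. Hence $\sum_iq_{\mu^*(i)}\le\sum_iq_{\mu(i)}$, and the welfare of $\mu$ is at least $\sum_iG_i$. It suffices to prove that $\E[G_i]\ge\rho\,w_{i\mu^*(i)}$ for each $i$.

If $\mu^*(i)=\emptyset$, then $G_i\ge0$ by Lemma~\ref{lem:prices}(a). Otherwise let $j=\mu^*(i)$. Rescaling all weights by a common factor rescales $G_i$ by that factor, so we may assume $w_{ij}=1$. Condition on the multipliers of the other jobs. This fixes
\[
c=\bigl(F(\{i\})-F(\{i,j\})\bigr)^{1/\gamma}.
\]
Write $\lambda=\lambda_i$ and $s=\lambda^{1/\gamma}$. The quantities $v=w_{i\mu(i)}$, $x=q_{\mu(i)}$ and $y=q_j$ are functions of $\lambda$, and $G_i=v+\kappa(y-x)$. Lemma~\ref{lem:prices} gives
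\begin{equation}\label{eq:three}
x\le sv,\qquad \lambda v^\gamma-x^\gamma\ge\lambda-y^\gamma,\qquad y\ge c .
\end{equation}
If $c\ge1$, then $G_i\ge v(1-\kappa s)+\kappa c\ge\kappa\ge\rho$. Assume from now on that $c<1$.

\textbf{Step 2: a bound for each multiplier.} We claim that
\begin{equation}\label{eq:pointwise}
1-G_i\le(1-v)_+(1-\kappa s)-\kappa(c-s)_++\Delta(c,\lambda).
\end{equation}
There are three cases.

If $s\le c$, then \eqref{eq:three} gives $y-x\ge c-sv$. Thus
\[
1-G_i\le(1-v)(1-\kappa s)-\kappa(c-s).
\]

If $s>c$ and $v\le1$, then \eqref{eq:three} gives $y^\gamma\ge x^\gamma+\lambda(1-v^\gamma)$. By \eqref{eq:norm} and $x\le sv$,
\[
y-x\ge\bigl(\lambda v^\gamma+\lambda(1-v^\gamma)\bigr)^{1/\gamma}-sv=s(1-v).
\]
Thus $1-G_i\le(1-v)(1-\kappa s)$.

If $s>c$ and $v>1$, then \eqref{eq:three} gives $x^\gamma\le y^\gamma+\lambda(v^\gamma-1)$. By \eqref{eq:norm} and $y\ge c$,
\[
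x-y\le\bigl(c^\gamma+\lambda(v^\gamma-1)\bigr)^{1/\gamma}-c.
\]
Thus $1-G_i\le\Delta(c,\lambda)$. Since $\Delta\ge0$, inequality \eqref{eq:pointwise} holds in all three cases.

\textbf{Step 3: averaging.} By Lemma~\ref{lem:menu}, there is a $t\in[0,1]$ such that, outside a finite set, $v<1$ exactly when $\lambda<t$. Machine $j$ is one of the options in \eqref{eq:menu}, so $Y_{E_i}(t)\ge t-c^\gamma$. Since $v^\gamma\le v$ when $v<1$,
\[
\int_0^1(1-v)_+\,d\lambda\le\int_0^t(1-v^\gamma)\,d\lambda=t-Y_{E_i}(t)\le c^\gamma .
\]
So $(1-v)_+$ takes values in $[0,1]$ and has integral at most $c^\gamma$. The factor $1-\kappa s$ is nonnegative and decreasing in $\lambda$. Consequently,
\[
\int_0^1(1-v)_+(1-\kappa s)\,d\lambda\le\int_0^{c^\gamma}(1-\kappa s)\,d\lambda .
\]
As $s\le c$ exactly when $\lambda\le c^\gamma$, integrating \eqref{eq:pointwise} yields
\[
\int_0^1(1-G_i)\,d\lambda\le\int_0^{c^\gamma}\bigl[1-\kappa s-\kappa(c-s)\bigr]\,d\lambda+S(c)=f(c)+S(c)\le1-\rho .
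\]
Averaging over the other multipliers completes the proof.
\end{proof}

\textbf{Part (i).} Take $\gamma=5/3$ and $\kappa=0.95$. By Lemma~\ref{lem:reduction}, we must show that $f+S\le0.2$ on $[0,1]$. We first bound $S$ at three points.

\begin{lem}\label{lem:values}
For these parameters, $S(0)\le0.19$, $S(0.512)\le0.02$, and $S(0.729)\le0.005$.
\end{lem}

\begin{proof}
Let $c$ be one of the three points. Put $\lambda_0=c^{2/3}/\kappa$, which is less than $1$, and let $s=\lambda^{3/5}$. Write $x(u)=(c^\gamma+\lambda(u^\gamma-1))^{1/\gamma}$.

Suppose that $0<\lambda\le\lambda_0$. For $u\ge1$, the number $(x/u)^\gamma=\lambda+(c^\gamma-\lambda)/u^\gamma$ lies between $c^\gamma$ and $\lambda$, so $x/u\ge\min\{c,s\}$. Hence
\[
\kappa x'(u)=\kappa\lambda(u/x)^{2/3}\le\max\{\lambda/\lambda_0,\ \kappa s\}\le1 .
\]
The supremum defining $\Delta$ is attained at $u=1$, and $\Delta(c,\lambda)=0$.

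Suppose that $\lambda>\lambda_0$, so that in particular $\lambda>c^{5/3}$. Put
\[
A=\bigl(1-c^{5/3}/\lambda\bigr)^{3/5},\qquad B=\bigl(1-\kappa^{5/2}\lambda^{3/2}\bigr)^{2/5}.
\]
Then $x=s(u^{5/3}-A^{5/3})^{3/5}$ and $(\kappa s)^{5/2}+B^{5/2}=1$. H\"older's inequality with exponents $5/3$ and $5/2$ gives $\kappa x+AB\le u$. Therefore
\[
\Delta(c,\lambda)\le D(c,\lambda):=1-\kappa c-AB .
\]
The product $AB$ is a weighted geometric mean of two nonnegative concave functions of $\lambda$, so it is concave. Thus $D(c,\cdot)$ is convex. It extends continuously to $\lambda_0$ with value zero, because both $A^{5/3}$ and $B^{5/2}$ tend to $1-\kappa c$ there.

The trapezoid rule on $[\lambda_0,1]$ therefore bounds $S(c)$ from above. Direct evaluation gives the following values, rounded upward.
\[
\begin{array}{c|c|l|c}
c&\lambda_0&\text{pairs }(\lambda,\ \text{upper bound on }D)&\text{trapezoid bound}\\ \hline
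0&0&(0.25,\,0.046),\ (0.5,\,0.139),&0.1898\\
 & &(0.75,\,0.288),\ (1,\,0.572)& \\
0.512&64/95&(0.8,\,0.024),\ (0.9,\,0.077),\ (1,\,0.176)&0.0193\\
0.729&81/95&(1,\,0.057)&0.0043
\end{array}
\]
The last column proves the lemma.
\end{proof}

Since $S$ is convex, the sum of $S$ and an affine function attains its maximum over an interval at an endpoint. We apply this on two intervals and use monotonicity on a third.

\emph{The interval $[0,0.512]$.} The ratio $f(c)/c=c^{2/3}(1-\kappa c)$ is largest at $c=8/19$, where it equals $\frac35(8/19)^{2/3}<0.34$. So $f+S\le0.34c+S(c)$. At the two endpoints this is at most $0.19$ and $0.195$.

\emph{The interval $[0.512,0.729]$.} The function $f$ is concave for $c\ge1/(4\kappa)=5/19$. Its tangent at $c=0.85^3$ has intercept $0.13564\ldots$ and slope $0.08011\ldots$. So $f+S\le0.1357+0.0802c+S(c)$. At the two endpoints this is at most $0.1968$ and $0.1992$.

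\emph{The interval $[0.729,1]$.} Here $f$ is decreasing, since $c\ge5/(8\kappa)=25/38$, and $S$ is nonincreasing. So $f+S$ is at most its value at $0.729$.

Thus $f+S\le0.2$ on $[0,1]$, and Lemma~\ref{lem:reduction} applies with $\rho=4/5$.

\textbf{Part (ii).} For $\gamma=\kappa=1$, the expression in the definition of $\Delta$ is $(\lambda-1)(u-1)\le0$, so $S=0$. Also $f(c)=c(1-c)\le1/4$. Lemma~\ref{lem:reduction} applies with $\rho=3/4$.

For tightness, take one machine, one job of weight $1$, and $N$ jobs of weight $1/2$. As $N$ grows, the largest multiplier among the light jobs tends to $1$ in probability. The heavy job then wins with probability tending to $1/2$. Expected welfare tends to $3/4$, while $\OPT=1$.

\subsubsection*{Proposition \ref{prop:multi}}

Let $I_a$ be the set of jobs of owner $a$, let $\lambda_a$ be its multiplier, and let $v_a$ be its payoff. Fix the other owners' reports and multipliers, and let $Y_a(\lambda_a)=F-F(I_a)$.

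As in Lemma~\ref{lem:menu}, $Y_a$ is convex and piecewise linear, vanishes at $0$, and has slope $v_a$ outside a finite set. The conditional expected payoff of $a$ is thus $Y_a(1)$. Hiding edges cannot raise $F$ and does not change $F(I_a)$, which proves the incentive claim.

Now let the reports be true, and fix an optimal matching. Suppose that it gives owner $a$ the set of machines $O_a$, with total weight $w_a$. Put $c_a=F(I_a)-F(I_a\cup O_a)$, which does not depend on $\lambda_a$. Owner $a$ could be given its optimal edges or nothing, so
\begin{equation}\label{eq:owner}
Y_a(\lambda)\ge(\lambda w_a-c_a)_+ .
\end{equation}

Let $T$ be the set of owners with $c_a>\lambda_aw_a$, and let $O=\bigcup_{a\in T}O_a$. Applying \eqref{eq:shapley} repeatedly, first to pairs of machines and then to job--machine pairs, gives
\[
F-F(O)\ge\sum_{a\in T}\bigl[F-F(O_a)\bigr]\ge\sum_{a\in T}c_a .
\]
The optimal edges of the other owners avoid $O$, so $F(O)\ge\sum_{a\notin T}\lambda_aw_a$. Hence $F\ge\sum_a\max\{\lambda_aw_a,c_a\}$.

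Welfare equals $F+\sum_a(1-\lambda_a)v_a$. Conditional on the other multipliers, integration by parts shows that $(1-\lambda_a)v_a$ has expectation $\int_0^1Y_a(\lambda)\,d\lambda$. By \eqref{eq:owner}, expected welfare is at least
\[
\sum_a\E\int_0^1\Bigl[\max\{\lambda w_a,c_a\}+(\lambda w_a-c_a)_+\Bigr]\,d\lambda .
\]
If $c_a\ge w_a$, the integral is at least $w_a$. Otherwise it equals $w_a-c_a+c_a^2/w_a$, which is at least $\frac34w_a$. Summing over owners gives $\frac34\OPT$. The example in Theorem~\ref{thm:ratio}(ii), with one job per owner, shows that this bound is tight.

\end{document}
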